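\documentclass[pdftex,prx,aps,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\vac}{\ket{\mathrm{vac}}}

\begin{document}

\title{Near-Optimal Circuits for All Port-Based Teleportation Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In port-based teleportation (PBT), the receiver recovers the teleported state by selecting one of $N$ ports of dimension $d$. The protocol may be deterministic or probabilistic, and its resource state may be maximally entangled or optimised. The best known circuits for the optimal measurements of these four regimes use $\Ot(N^{3/2})$ gates for qubits and $\Ot(N^2d^4)$ gates for qudits. Their depth is at least linear in $N$, and with logarithmically many ancillas the gate count is quadratic even for qubits.

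We reduce each of these measurements, exactly, to a constant number of measurements of a representation label. This gives circuits for all four regimes with $\Ot(Nd+d^2)$ gates and depth $\Ot(d)$. For qubits, and for every fixed $d$, both figures are optimal up to polylogarithmic factors. Two variants achieve $\Ot(N)$ gates with only $\Oh(\log N)$ ancillas for fixed $d$, and depth $\polylog(Nd)$ with polynomially many gates for all $d$.

For deterministic PBT with maximally entangled ports, a different construction removes the polynomial dependence on $d$. It uses $N^{1+o(1)}$ gates and depth $N^{o(1)}$, uniformly in $d$, whenever $N\geq 64d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum teleportation \cite{bennett} moves an unknown state from Alice to Bob at the price of shared entanglement and a classical message, and it ends with a unitary correction by Bob. Ishizaka and Hiroshima \cite{IH08,IH09} showed that this correction can be replaced by a choice of subsystem. In their port-based teleportation (PBT), each party holds $N$ qudits of dimension $d$, called ports. Alice measures her ports together with her input, and the outcome names the port that Bob should keep.

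An operation that Bob applies to all of his ports in advance is thereby applied to the teleported state. The no-programming theorem \cite{NC} then implies that, for finite $N$, the protocol cannot be both perfect and certain to succeed. Deterministic PBT (dPBT) gives up the first property and probabilistic PBT (pPBT) gives up the second. In either case the resource state may consist of maximally entangled pairs or may be optimised. The optimal measurements in the resulting four regimes are known in every dimension \cite{IH09,SSMH,MSSH,Led}.

PBT is used as a programmable processor \cite{IH08}, in non-local computation and attacks on position-based cryptography \cite{BK}, and most recently in the parallelisation of unitaries \cite{SSW,AN}. Each of these uses requires Alice to perform a joint measurement on $N+1$ qudits. We ask how cheaply she can do so.

\subsection{Our Results}

The first efficient circuits for PBT appeared in \cite{FTH,GBOGT}. Wills, Hsieh and Strelchuk \cite{WHS} treated all four regimes for qubits, using either $\Ot(N^{3/2})$ gates and $\Oh(N\log N)$ ancillas, or $\Ot(N^{7/2})$ gates and $\Oh(\log N)$ ancillas. Grinko, Burchardt and Ozols \cite{GBO} treated all four for qudits with $\Ot(N^2d^4)$ gates, in either depth $\Ot(Nd^4)$ or space $\Ot(d^2)$. Recently, Anshu and Nguyen \cite{AN} reached polylogarithmic depth for dPBT with maximally entangled ports. Their circuit contains of the order of $N^4$ swap tests, and it performs a simplified measurement in place of the optimal one.

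We count one- and two-qubit gates with unrestricted connectivity, and $\Ot$ hides factors of $\polylog(Nd/\epsilon)$. Compiling to Clifford + T changes only these factors. A circuit implements an isometry with error $\epsilon$ if it does so to within $\epsilon$ in operator norm, up to a global phase, with its workspace starting and ending in the zero state.

\begin{theorem}\label{thm:main}
Let $N,d\geq2$ and $0<\epsilon<1/2$. In each of the four regimes, a Naimark isometry for the optimal POVM can be implemented with error $\epsilon$ in any one of the following ways:
\begin{enumerate}
\item[(a)] with $\Ot(Nd+d^2)$ gates and depth $\Ot(d)$;
\item[(b)] for fixed $d$, with $\Ot(N)$ gates and $\Oh(\log N)$ ancillas;
\item[(c)] with $\poly(N,d,\log(1/\epsilon))$ gates and depth $\polylog(Nd/\epsilon)$.
\end{enumerate}
For fixed $d$ and small constant $\epsilon$, any circuit that writes the outcome in binary needs $\Omega(N)$ gates and depth $\Omega(\log N)$.
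\end{theorem}

For qubits, part (a) lowers the gate count from $\Ot(N^{3/2})$ to $\Ot(N)$ and, in the same circuit, the depth from linear to polylogarithmic. Part (b) removes the trade-off between gates and ancillas found in \cite{WHS,GBO}.

Theorem \ref{thm:main} holds for every state of Alice's registers. If we only require the circuit to work on the actual resource state, the factor of $d$ can be removed in the regime studied in \cite{AN}.

\begin{theorem}\label{thm:linear}
Let $N\geq64d^2$ and $0<\epsilon<1/2$. Alice has a circuit with $N\cdot2^{\Oh(\sqrt{\log(N/\epsilon)})}$ gates and depth $2^{\Oh(\sqrt{\log(N/\epsilon)})}$ with the following property. Used with $N$ maximally entangled pairs, it gives a teleportation channel within diamond distance $\epsilon+\Oh(e^{-N/16d^2})$ of the optimal dPBT channel for that resource. The implied constants do not depend on $d$.
\end{theorem}

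For comparison, the infidelity of the optimal channel is itself asymptotic to $(d^2-1)/4N$ \cite{CLM}. Table \ref{tab:results} collects the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Work & Regimes & Dimension & Gates & Depth & Ancillas\\\hline\hline
\cite{WHS} & all four & $2$ & $\Ot(N^{3/2})$ & -- & $\Oh(N\log N)$\\
\cite{WHS} & all four & $2$ & $\Ot(N^{7/2})$ & -- & $\Oh(\log N)$\\
\cite{GBO} & all four & any & $\Ot(N^2d^4)$ & $\Ot(Nd^4)$ & $\Ot(Nd+d^2)$\\
\cite{GBO} & all four & any & $\Ot(N^2d^4)$ & -- & $\Ot(d^2)$\\
\cite{AN} & dPBT$^*$ & $d\mid N$ & $\poly(N,d)$ & $\polylog(Nd)$ & --\\\hline
Theorem \ref{thm:main}(a) & all four & any & $\Ot(Nd+d^2)$ & $\Ot(d)$ & --\\
Theorem \ref{thm:main}(b) & all four & fixed & $\Ot(N)$ & -- & $\Oh(\log N)$\\
Theorem \ref{thm:main}(c) & all four & any & $\poly(N,d)$ & $\polylog(Nd)$ & --\\
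Theorem \ref{thm:linear} & dPBT$^*$ & $d\leq\sqrt N/8$ & $N^{1+o(1)}$ & $N^{o(1)}$ & --\\\hline
\end{tabular}
\caption{Cost of Alice's measurement at inverse polynomial circuit error. A dash means that only the bound implied by the gate count is claimed. Starred rows concern the teleportation channel with maximally entangled ports. All other rows implement the optimal POVM on every input.}
\label{tab:results}
\end{table}

\subsection{Related and Concurrent Work}

The closest work is \cite{AN}. It shows that a single reflection, in a space of local dimension $d+N/d$, approximately carries out PBT, and it implements that reflection by parallelised swap tests. Theorem \ref{thm:main} uses a reflection of the same kind, with two changes. First, we tune the reflection separately in each symmetry sector and erase the sector labels afterwards. This makes it exact and covers all four regimes. Second, we add only one level to each port and place the tuning parameter in a symmetric encoding of the input. The local dimension therefore does not grow with $N$, which is essential for parts (a) and (b). Part (c) combines our reduction with a small extension of the swap tests of \cite{AN}.

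For part (a) we raise a state to its highest weight using random pairs of levels. Schmidhuber and Harrow \cite{SH} use this process in their Fourier transform over $U(d)$. We run it on whole matchings of levels at once and prove the convergence rate that we need. The depth in part (a) relies on the parallel qubit Schur transform of \cite{PSBC}. Part (b) uses the in-place encoding of the Schur transform found in \cite{KS,WS,GBO}.

Theorem \ref{thm:linear} does not use the reflection. It encodes the input as one photon in $d$ oscillators, as in the parallelisation of unitaries in \cite{NSY}, and transfers it by position and momentum couplings, as in atomic-ensemble memories \cite{HSP}. Its main step is a commutator bound for product formulae, in the spirit of \cite{CSTWZ}, whose growth rate is independent of $N$ and $d$.

\section{Outline of Results}

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:dilate} puts the four POVMs in a common form and derives the exact reflection. Section \ref{sec:algos} gives the algorithms. The three parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:gates} to \ref{sec:depth}, and Theorem \ref{thm:linear} is proved in Section \ref{sec:linear}. Section \ref{sec:discussion} discusses what remains open. Appendix \ref{app:complexity} contains the lower bounds and the remaining implementation details, and Appendix \ref{app:multi} treats multi-port teleportation.

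\section{Preliminaries}\label{sec:prelim}

\subsection{Highest Weights}

Consider $n=n_++n_-$ qudits of dimension $D$, on which $U\in U(D)$ acts as $U^{\otimes n_+}\otimes\bar U^{\otimes n_-}$. We call these qudits \emph{ordinary} and \emph{conjugate} respectively. Later, $D$ will be $d$ or $d+1$. The action is generated by
\begin{equation}
E_{ab}=\sum_{i\text{ ordinary}}\ket a\bra b_i-\sum_{t\text{ conjugate}}\ket b\bra a_t,\qquad [E_{ab},E_{a'b'}]=\delta_{ba'}E_{ab'}-\delta_{b'a}E_{a'b}.\label{eq:gens}
\end{equation}
A vector has \emph{weight} $w\in\mathbb Z^D$ if each $E_{aa}$ acts on it as $w_a$. Irreducible representations are labelled by highest weights $\lambda_1\geq\dots\geq\lambda_D$. We write $P_\lambda$ for the isotypic projector and say that vectors in its range have \emph{type} $\lambda$. For qubits, $(\lambda_1-\lambda_2)/2$ is the total spin.

We use the following standard facts. A weight vector of type $\lambda$ has $\lambda_D\leq w_a\leq\lambda_1$ for all $a$, and it has $w=\lambda$ if it is annihilated by every $E_{ab}$ with $a<b$. Appending an ordinary or conjugate qudit to type $\lambda$ gives types $\lambda+\mathbf e_r$ or $\lambda-\mathbf e_r$ respectively, where $\mathbf e_r$ is a unit vector. By Schur-Weyl duality, a state of ordinary qudits with type $\mu$ in dimension $d$ has type $(\mu,0)$ in dimension $d+1$. Finally, the Casimir operator
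\begin{equation}
\sum_{a,b}E_{ab}E_{ba}=c(E_{11},\dots,E_{DD})+2\sum_{a<b}E_{ba}E_{ab},\qquad c(w)=\sum_aw_a(w_a+D+1-2a),\label{eq:casimir}
\end{equation}
acts as $c(\lambda)$ on type $\lambda$. Write $\ket{\Omega_D}=\sum_{a=1}^D\ket{a,a}$.

\begin{claim}\label{cl:cross}
Suppose that the ordinary qudits, the conjugate qudits and the whole system have types $\lambda^+$, $\lambda^-$ and $\lambda$. Then the sum of $\ket{\Omega_D}\bra{\Omega_D}_{it}$ over ordinary $i$ and conjugate $t$ acts as $\frac12\left(c(\lambda^+)+c(\lambda^-)-c(\lambda)\right)$.
\end{claim}
\begin{proof}
Insert Equation \eqref{eq:gens} into $\sum_{a,b}E_{ab}E_{ba}$. The result is the Casimir operator of the ordinary qudits, plus that of the conjugate qudits, minus twice the sum in question.
\end{proof}

\begin{definition}
A \emph{label measurement} is the map $\ket\phi\ket z\mapsto\sum_\lambda P_\lambda\ket\phi\ket{z\oplus\lambda}$. The number $n_-$ may be held in a control register, in which case any further conjugate qudits are idle.
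\end{definition}

A destructive procedure for learning $\lambda$ suffices, by the usual uncomputation argument.

\begin{claim}\label{cl:clean}
Let $W$ be an isometry that appends ancillas and commutes with every $P_\lambda$. Suppose that on every state of type $\lambda$, it leaves $\lambda$ in an output register with probability at least $1-\delta$. Then running a circuit for $W$, adding the output to $z$ and reversing the circuit is a label measurement with error $2\sqrt\delta$.
\end{claim}
\begin{proof}
On $WP_\lambda\ket\phi$, adding the output differs from adding $\lambda$ by a vector of norm at most $2\sqrt\delta\,\|P_\lambda\ket\phi\|$. These vectors are orthogonal for different $\lambda$.
\end{proof}

\subsection{The Schur Transform and Parallel Primitives}\label{sec:primitives}

We quote four facts about circuits.

\begin{enumerate}
\item[(P1)] The Schur transform on $n$ qubits, which outputs the total spin $j$, the $Z$-spin $m$ and a multiplicity label, can be implemented with error $\delta$ using $n\polylog(n/\delta)$ gates \cite{BCH}. The same gate count can be achieved in depth $\polylog(n/\delta)$ \cite[Theorem 1.3]{PSBC}.

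\item[(P2)] Take $n$ registers of polylogarithmic size. They can be sorted, permuted under quantum control, or used as a table for $n$ simultaneous look-ups, reversibly, with $\Ot(n)$ gates and polylogarithmic depth \cite{Beals}. Prefix sums have the same cost.

\item[(P3)] Irreducible representations of $U(D)$ have orthonormal bases labelled by Gelfand-Tsetlin patterns $\mathsf g$, which are triangular integer arrays with top row $\lambda$. The Clebsch-Gordan transform for appending an ordinary qudit is an isometry $\ket{\mathsf g}\ket a\mapsto\sum\gamma\ket{\mathsf g'}\ket r$. Here $\mathsf g'$ has top row $\lambda+\mathbf e_r$, and $\mathsf g'-\mathsf g$ has entries in $\{0,1\}$. Each coefficient is $\gamma=\pm\sqrt{u/v}$. For fixed $D$, the sign and the integers $u,v$ are given by $\Oh(1)$ arithmetic operations on the entries \cite{BCH,GBOGT}.

\item[(P4)] Polynomial size and polylogarithmic depth suffice to multiply a list of permutations and to apply the product to qudits. They also suffice to encode a conjugate qudit equivariantly into the antisymmetric subspace of $D-1$ ordinary qudits \cite[Appendix A]{AN}. This encoding adds $1$ to each entry of the type.
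\end{enumerate}

\subsection{Port-Based Teleportation}

Alice's ports $A_1,\dots,A_N$ are ordinary qudits of dimension $d$, and her input $C$ is a conjugate qudit. Put
\begin{equation}
\ket\Omega=\ket{\Omega_d},\qquad\Omega_i=\ket\Omega\bra\Omega_{A_iC},\qquad X=\sum_{i=1}^N\Omega_i.
\end{equation}
The singlet convention of \cite{IH09,WHS} differs by a one-qubit unitary on $C$. Inverses are taken on the support, and outcome $0$ denotes failure, with $\Pi_0=I-\sum_{i\geq1}\Pi_i$.

The optimal POVMs are as follows \cite{IH09,SSMH,Led}; they are collected in \cite{GBO}. For pPBT with optimised resource state, Alice uses the square-root measurement
\begin{equation}
\Pi_i=X^{-1/2}\Omega_iX^{-1/2},\qquad i=1,\dots,N.\label{eq:pgm}
\end{equation}
For dPBT, with either resource state, she uses the same measurement and replaces outcome $0$ by a uniformly random port. For pPBT with maximally entangled resource state, she uses
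\begin{equation}
\Pi_i=\Omega_i\otimes\sum_\alpha\frac{P_\alpha}{d+\alpha_1},\qquad i=1,\dots,N,\label{eq:ppbt}
\end{equation}
where $P_\alpha$ acts on the $N-1$ ports other than $A_i$.

\section{Dilating the PBT Operators}\label{sec:dilate}

\subsection{A Common Form for the Four Regimes}

The \emph{sector} $(\mu,\alpha)$ consists of the states in which the ports have type $\mu$ and all $N+1$ qudits together have type $\alpha$. In a non-zero sector, $\alpha=\mu-\mathbf e_r$ for some $r$. Since $c(-\mathbf e_d)=d$, Claim \ref{cl:cross} recovers the known eigenvalue of $X$ in this sector \cite{SSMH},
\begin{equation}
x=\mu_r+d-r\in\{0,1,\dots,N+d-1\}.\label{eq:x}
\end{equation}

Give each port one extra level $\ket\circ=\ket{d+1}$, which we call a \emph{vacancy}, and define
\begin{equation}
L=\sum_{i=1}^N\ket\circ_{A_i}\bra\Omega_{A_iC}=\sum_{a=1}^dE_{\circ a}\otimes\bra a_C,\qquad V=LX^{-1/2},\label{eq:L}
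\end{equation}
where $E_{\circ a}$ acts on the ports. States with the vacancy in different ports are orthogonal. Hence $L^\dagger L=X$, and $V$ is an isometry on the support of $X$. Applying $V$ and locating the vacancy performs the square-root measurement, as noted in \cite{AN}. For us it is important that both sector labels can still be read after $V$ has acted.

\begin{claim}\label{cl:labels}
Let $\ket\psi$ lie in the sector $(\mu,\alpha)$. Then $L\ket\psi$ has $U(d+1)$-type $(\mu,0)$. For each $i$, the state $\bra\Omega_{A_iC}\ket\psi$ of the other $N-1$ ports has $U(d)$-type $\alpha$.
\end{claim}
\begin{proof}
Each $\bra a_C\ket\psi$ has $U(d+1)$-type $(\mu,0)$, and the generators $E_{\circ a}$ preserve this type. The second statement holds because $\ket\Omega$ is invariant under $U\otimes\bar U$.
\end{proof}

Let $h$ be an operator that acts as a number in $[0,1]$ on each sector and vanishes where $x=0$. Our target is the isometry
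\begin{equation}
\ket\psi\mapsto\sum_{i=0}^NM_i\ket\psi\ket i,\qquad M_0=(I-h)^{1/2},\qquad M_i=\ket{1,1}\bra\Omega_{A_iC}\,X^{-1/2}h^{1/2}\quad(i\geq1).\label{eq:target}
\end{equation}
If $h=1$ whenever $x>0$, then $M_i^\dagger M_i$ is the POVM \eqref{eq:pgm}. Now take $h=x/(d+\alpha_1)$, which is at most $1$ because $x=\alpha_r+1+d-r$. Then Claim \ref{cl:labels} shows that $M_i^\dagger M_i$ is the POVM \eqref{eq:ppbt}. Equation \eqref{eq:target} therefore covers all four regimes.

The Kraus operators used in \cite{WHS} are $\sqrt{\Pi_i}$. This choice has no effect on teleportation. For fixed $d$, Appendix \ref{app:sqrt} obtains these operators too, at the same asymptotic cost.

\subsection{An Exact Reflection}

Take $k\geq1$ conjugate qudits $C_1,\dots,C_k$ of dimension $d+1$. Spread the input over them with the isometry
\begin{equation}
T_k\ket a_C=\frac1{\sqrt k}\sum_{t=1}^k\ket\circ^{\otimes(t-1)}\ket a\ket\circ^{\otimes(k-t)}.
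\end{equation}
Let $X_k=\sum_{i,t}\ket{\Omega_{d+1}}\bra{\Omega_{d+1}}_{A_iC_t}$. Let $R_k$ be the reflection that acts as $-1$ on the kernel of $X_k$ and as $+1$ on its support.

\begin{claim}\label{cl:reflection}
If $\ket\psi$ lies in a sector $(\mu,\alpha)$ with $x>0$, then
\begin{equation}
R_xT_x\ket\psi=V\ket\psi\otimes\ket\circ^{\otimes x}.
\end{equation}
On the span of $T_x\ket\psi$ and $R_xT_x\ket\psi$, the sign applied by $R_x$ is an explicit function of $\mu$, $x$ and the $U(d+1)$-type of the whole system.
\end{claim}
\begin{proof}
We use $\ket{\Omega_{d+1}}=\ket\Omega+\ket{\circ,\circ}$. In $T_k\ket\psi$ no port is vacant, so the term $(i,t)$ of $X_k$ acts only on the summand in which $C_t$ holds the input. Summing over $i$ and $t$ gives
\begin{equation}
X_kT_k\ket\psi=T_kX\ket\psi+\sqrt k\,L\ket\psi\ket\circ^{\otimes k}.
\end{equation}
In $L\ket\psi\ket\circ^{\otimes k}$, the term $(i,t)$ acts only on the summand in which $A_i$ is vacant, and so
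\begin{equation}
X_kL\ket\psi\ket\circ^{\otimes k}=\sqrt k\,T_kX\ket\psi+k\,L\ket\psi\ket\circ^{\otimes k}.
\end{equation}
The vectors $\ket u=T_k\ket\psi$ and $\ket v=x^{-1/2}L\ket\psi\ket\circ^{\otimes k}$ are orthogonal and have equal norms. They span an invariant subspace, in which
\begin{equation}
X_k=\begin{pmatrix}x&\sqrt{kx}\\\sqrt{kx}&k\end{pmatrix}.
\end{equation}
Because $x$ is an integer, we may choose $k=x$. Then $\ket u-\ket v$ has eigenvalue $0$ and $\ket u+\ket v$ has eigenvalue $2x$, so $R_x\ket u=\ket v$.

In both vectors the ports have type $(\mu,0)$, by Claim \ref{cl:labels}. The qudits $C_t$ are in a symmetric state, which has type $-x\,\mathbf e_{d+1}$. Claim \ref{cl:cross} now gives the eigenvalue of $X_x$ from the total type.
\end{proof}

\section{Algorithms for Implementing Port-Based Teleportation}\label{sec:algos}

The three circuits of Theorem \ref{thm:main} share the following steps.

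\begin{enumerate}
\item Write $\mu$ and $\alpha$ into ancillas by two label measurements, and compute $x$.
\item Prepare a flag qubit in the state $\sqrt{1-h}\ket0+\sqrt h\ket1$.
\item If the flag is $1$, apply $T_x$ and then $R_x$. The reflection consists of a label measurement, a sign, and a second label measurement to clear the first.
\item Erase $x$, $\mu$ and $\alpha$. If the flag is $0$, reverse Step 1. If it is $1$, uncompute $x$ and erase $\mu$ by a $U(d+1)$ label measurement on the ports. Then write the position $i$ of the vacancy into the outcome register, and erase $\alpha$ by a $U(d)$ label measurement on the other ports. Finally, reset $A_i$ and $C$, which are in known states, to $\ket1$.
\item For pPBT, erase the flag, which is $1$ exactly when $i\neq0$. For dPBT, keep it, and if it is $0$ prepare the uniform superposition of ports in the outcome register.
\end{enumerate}

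By Claims \ref{cl:labels} and \ref{cl:reflection}, Steps 1 to 4 act as in Equation \eqref{eq:target} on each sector, apart from the flag. They leave no other record of the sector, so by linearity they act correctly on every input.

There are eight label measurements, each on $\Oh(N+d)$ qudits. Everything else takes $\Ot(N+d)$ gates and polylogarithmic depth. In particular, $T_x$ is applied by starting with $N+d-1$ vacant qudits and preparing a uniform superposition of $t\in\{1,\dots,x\}$. We then swap $C$ with $C_t$ and erase $t$, which is the position of the only occupied qudit. Errors add, so it remains to implement the label measurements.

In Sections \ref{sec:ancillas} and \ref{sec:linear} we also use singular vector transformation, in the following form.

\begin{theorem}[Theorem 26 and Lemma 22 of \cite{GSLW}]\label{thm:svt}
Let $U$ be unitary, let $\Pi,\tilde\Pi$ be projectors, and let $\mathcal A$ be a contraction with $\|\tilde\Pi U\Pi-\mathcal A\|\leq\eta$. For $\sigma,\delta\in(0,1/2)$, there is a circuit with $n=\Oh(\sigma^{-1}\log(1/\delta))$ uses of $U$, $U^\dagger$, NOT gates controlled on $\Pi$ or $\tilde\Pi$, and one-qubit gates that depend only on $\sigma$ and $\delta$. It has $\Oh(1)$ ancillas. On the span of the right singular vectors of $\mathcal A$ with singular value at least $\sigma$, it implements the polar isometry of $\mathcal A$ with error $\delta+\Oh(n^{1/2}\eta^{1/4})$.
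\end{theorem}

\subsection{Near-Linear Gate Complexity}\label{sec:gates}

Theorem \ref{thm:main}(a) follows from the next claim.

\begin{claim}\label{cl:jacobi}
A label measurement on $n$ qudits of dimension $D$ can be implemented with $\Ot((n+D)D)$ gates and depth $\Ot(D)$.
\end{claim}
\begin{proof}
We describe a procedure with measurements and random choices. Keeping all of these in ancillas gives the isometry $W$ of Claim \ref{cl:clean}.

For $a<b$, the operators $J_+=E_{ab}$, $J_-=E_{ba}$ and $J_z=(E_{aa}-E_{bb})/2$ generate a copy of $SU(2)$. To \emph{raise} the pair $(a,b)$ is to map $\ket{j,m}\mapsto\ket{j,j}$ in every spin-$j$ representation of this copy, while recording $s=j-m$. The Kraus operators are polynomials in the generators, so they commute with each $P_\lambda$. Raisings of disjoint pairs commute with one another.

The procedure begins by measuring the weight. In each subsequent round it draws $r\in\mathbb Z_D$ uniformly and raises all pairs with $a+b\equiv r\pmod D$. These pairs are disjoint, and any given pair is chosen with probability $1/D$. The output is the final weight.

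\emph{Correctness.} Condition on the past, so that the state is a unit vector $\ket\phi$ of type $\lambda$ and some weight $w$. By Equation \eqref{eq:casimir},
\begin{equation}
\Delta:=c(\lambda)-c(w)=2\sum_{a<b}\|E_{ab}\ket\phi\|^2.
\end{equation}
This is an integer between $0$ and $2n(n+D)$, and it vanishes only if $w=\lambda$. Raising $(a,b)$ adds $s(\mathbf e_a-\mathbf e_b)$ to $w$. Since $w_a-w_b=2m$, this increases $c(w)$ by
\begin{equation}
2s(2m+s+b-a)\geq2(j-m)(j+m+1).
\end{equation}
The right-hand side is the eigenvalue of $2J_-J_+$, so its mean is $2\|E_{ab}\ket\phi\|^2$. The increases from disjoint pairs add. Averaging over $r$, the next value of $\Delta$ has mean at most $(1-1/D)\Delta$. After $\lceil D\ln(2n(n+D)/\delta)\rceil$ rounds, Markov's inequality gives $\Pr[w\neq\lambda]\leq\delta$.

\emph{Cost.} The weight is a signed histogram and is computed with (P2). For a round, rewrite each qudit as a \emph{name}, which identifies the chosen pair containing its level, and a spin. Idle qudits and unmatched levels take no part. For the pair $(a,b)$, spin up and spin down are $\ket a,\ket b$ on an ordinary qudit and $\ket b,-\ket a$ on a conjugate qudit. Raising does not change the names, so they may be used as controls.

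Suppose that a pair has $n'$ spins, where $2^{l-1}<n'\leq2^l$. Using (P2), move them into a block of $2^l$ or $2^l+1$ qubits, whichever has the parity of $n'$, and fill the remainder with singlets. At most $2n/2^l$ pairs have a given $l$, so a fixed layout of $\Oh(n\log n)$ qubits provides enough blocks. On every block, apply (P1), move $j-m$ into a fresh register and invert (P1). This raises the pair. It preserves the singlets, since the generators annihilate them, and it preserves unused blocks, which we keep with all spins up. We can therefore reverse the routing. A round costs $\Ot(n+D)$ gates and has polylogarithmic depth.
\end{proof}

\subsection{Logarithmic Ancilla Count}\label{sec:ancillas}

We now prove Theorem \ref{thm:main}(b). With $d$ fixed, a pattern $\mathsf g$ occupies $\Oh(\log N)$ qubits.

We first implement the transform (P3) with $\polylog(N/\epsilon)$ gates and $\Oh(\log N)$ ancillas. It is a sum of $\Oh(1)$ terms, each a diagonal operator with entries $0$ or $\pm\sqrt{u/v}$, followed by a fixed shift of $(\mathsf g,a)$. Here $u\leq v\leq\poly(N)$. The number $\sqrt{u/v}$ is the overlap between the uniform superpositions of the first $u$ and the first $v$ integers. Hadamards on $\lceil\log_2u\rceil$ qubits give the former with amplitude at least $1/\sqrt2$, and Theorem \ref{thm:svt} amplifies this. The same applies to $v$. A linear combination of the terms then block-encodes the transform with constant normalisation, which Theorem \ref{thm:svt} removes. Step 2 is implemented in the same way, because $h$ is rational.

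To measure a label, encode the conjugate part of the system as a pattern and append the ports one at a time by (P3). Each row index $r$ overwrites the port that produced it. The final top row is the label. We use it and then reverse the whole sequence. In dimension $d$, this already takes $\Ot(N)$ gates and $\Oh(\log N)$ ancillas.

In dimension $d+1$, we can afford neither the $k$ qudits $C_t$ nor an extra level on every port. The qudits $C_t$ stay in the irreducible representation $-k\,\mathbf e_{d+1}$, whose weight spaces are one-dimensional. The vectors $(-1)^{d+1-a}T_k\ket a$ and $\ket\circ^{\otimes k}$ are among its Gelfand-Tsetlin basis vectors, so we write their patterns directly.

The ports contain at most one symbol $d+1$. We store this symbol as a $1$ and keep its position in a register that holds $0$ if there is none. To read port $i$, swap it into a work qudit of dimension $d+1$. Then exchange $\ket1\ket i\leftrightarrow\ket{d+1}\ket0$ on the work qudit and the position register.

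The row indices are written back by the same method, with a second position register. This is valid because the index $d+1$ also occurs at most once. Indeed, the last entry of the highest weight starts at $-k$ and increases by one at each such occurrence. It ends no higher than the last entry of the weight of the state, which is $1-k$ for both $\ket u$ and $\ket v$. The measurement of $\mu$ in Step 4 is the case $k=0$.

The remaining operations are arithmetic on $\Oh(\log N)$ bits and $\Oh(N)$ swaps controlled on a position register. This completes the proof.

\subsection{Polylogarithmic Depth in Every Dimension}\label{sec:depth}

For Theorem \ref{thm:main}(c), first use (P4) to make all qudits ordinary, and let $n$ be their new number. Let $K_l$ be the sum of all swaps among the first $l$ qudits. These operators commute and have integer spectra. The eigenvalues of $K_l-K_{l-1}$ are the contents of the successive boxes of a standard Young tableau, and together they determine its shape $\lambda$. To recover the shape in parallel, note that the $t$-th box with a given content is the $t$-th box on that diagonal.

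For $l=2,\dots,n$ in turn, perform $\Oh(n^4\log(1/\delta))$ swap tests on uniformly random pairs among the first $l$ qudits. As observed in \cite{AN}, these tests preserve each eigenspace of $K_l$. On eigenvalue $k_l$, each outcome $\pm1$ therefore has conditional mean $k_l/\binom l2$. By Hoeffding's inequality, stage $l$ finds $k_l$ with probability at least $1-\delta$.

To see that the stages are compatible, modify stage $l$ by projecting onto agreement between its estimate and $K_l$. This changes it by at most $\sqrt\delta$ in operator norm. The operator $K_l$ commutes with stages $2,\dots,l$, so all of its spectral projectors can be moved to the start of the circuit. On a state of type $\lambda$, the modified stages can thus output only tableaux of shape $\lambda$. The actual procedure fails with probability at most $n^2\delta$. It commutes with every $P_\lambda$, so Claim \ref{cl:clean} applies.

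Following \cite{AN}, prepare all test qubits and random pairs at the start and read them at the end. The controlled swaps in between form a single controlled permutation, which (P4) implements in polylogarithmic depth. When $n_-$ is held in a register, we switch off the stages that involve idle qudits. This proves part (c).

\subsection{Almost Linear Gate Complexity in Every Dimension}\label{sec:linear}

We deduce Theorem \ref{thm:linear} from a statement that holds for any resource state.

\begin{theorem}\label{thm:promise}
Let $\Lambda\geq d$ and $1\leq x_0\leq\Lambda$. On the span of the sectors with $\mu_1+d\leq\Lambda$ and $x\geq x_0$, the isometry $V$ can be implemented with error $\epsilon$ in depth $\mathcal T=\sqrt{\Lambda/x_0}\;2^{\Oh(\sqrt{\log(N\Lambda/\epsilon)})}$, using $(N+d)\mathcal T$ gates.
\end{theorem}

In this subsection the generators $E_{ab}$ act on the ports alone, in dimension $d+1$. Let $\mathcal K$ be the span of the port states whose type satisfies $\lambda_1+d\leq\Lambda$. Introduce $d$ oscillators with annihilation operators $b_a=(q_a+ip_a)/\sqrt2$, and let
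\begin{equation}
H=\frac1{\sqrt\Lambda}\sum_{a=1}^d\left(b_aE_{\circ a}+b_a^\dagger E_{a\circ}\right).
\end{equation}
Write the input as $\ket\psi=\sum_a\ket{\psi_a}\ket a_C$, and put $\ket{\phi_a}=\vac\ket{\psi_a}$. The one-photon encoding of the input is $\sum_ab_a^\dagger\ket{\phi_a}$. By Equation \eqref{eq:L}, $H$ acts as $L/\sqrt\Lambda$ from such states to states with no photon and one vacancy, and as $L^\dagger/\sqrt\Lambda$ in the other direction. Hence
\begin{equation}
\bra{\mathrm{vac}}e^{-i\tau H}\sum_ab_a^\dagger\ket{\phi_a}=-iV\sin\left(\tau\sqrt{X/\Lambda}\right)\ket\psi.\label{eq:sine}
\end{equation}

To implement this evolution, split $H=H_1+H_2$, where $H_s=\sum_{a,b=1}^{d+1}(G_s)_{ab}E_{ab}$ and
\begin{equation}
G_1=\frac1{\sqrt{2\Lambda}}\sum_{a=1}^dq_a\left(\ket\circ\bra a+\ket a\bra\circ\right),\qquad G_2=\frac i{\sqrt{2\Lambda}}\sum_{a=1}^dp_a\left(\ket\circ\bra a-\ket a\bra\circ\right).
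\end{equation}
For given $q$, evolution under $H_1$ rotates every port in the same two-dimensional plane, and likewise for $p$ and $H_2$. Each such evolution costs only $\Ot(N+d)$ gates (Appendix \ref{app:grid}). The difficulty is that each term separately can create many photons and vacancies, so a Trotter bound in terms of norms would lose a polynomial factor. We avoid this loss because the Heisenberg equations close on four matrices whose norms are of order one on the relevant states.

\begin{claim}\label{cl:commutators}
Write $\ad_s=[H_s,\,\cdot\,]$. For every unit vector $\ket\phi\in\vac\otimes\mathcal K$, every $y\in\{b_a,b_a^\dagger\}$ and all $s_1,\dots,s_r\in\{1,2\}$,
\begin{equation}
\left\|\ad_{s_r}\cdots\ad_{s_1}(y)\ket\phi\right\|\leq3\sqrt\Lambda\;7^r\,r!.
\end{equation}
\end{claim}
\begin{proof}
It suffices to prove the bound $\sqrt{3\Lambda}\,7^rr!$ for $y=q_a$ and $y=p_a$.

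We regard $(d+1)\times(d+1)$ matrices with operator entries as operators on the tensor product of $\mathbb C^{d+1}$, the oscillators and $\mathcal K$. Define two such matrices by $Y_{ab}=E_{ab}/\Lambda$ and $Z_{ab}=E_{ba}/\Lambda$. The matrix $\Lambda Y$ is the operator $X$ in dimension $d+1$, so by Equation \eqref{eq:x} its eigenvalues are $\lambda_l+d+1-l$. The matrix $\Lambda Z$ is the sum of the swaps between $\mathbb C^{d+1}$ and the ports, so its eigenvalues are the contents $\lambda_l+1-l$. Thus $\|Y\|,\|Z\|\leq1$.

Next, $G_1^2\leq|q|^2/2\Lambda$. For fixed $q$, the operator $H_1$ is conjugate under $U(d+1)$ to $|q|(E_{11}-E_{\circ\circ})/\sqrt{2\Lambda}$, and so $H_1^2\leq\Lambda|q|^2/2$. The same bounds hold for $G_2$ and $H_2$ with $p$ in place of $q$. Since $|q|^2+|p|^2=2\sum_ab_a^\dagger b_a+d$, a unit vector $\ket\chi$ with at most $n$ photons satisfies
\begin{equation}
\|G_s\ket\chi\|^2\leq\frac{2n+d}{2\Lambda},\qquad\|H_s\ket\chi\|^2\leq\frac{\Lambda(2n+d)}2.\label{eq:photon}
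\end{equation}
Each of these operators adds at most one photon, while $Y$ and $Z$ add none.

\emph{Case $r\leq\Lambda$.} Let $\pi=\ket\circ\bra\circ$ and $\bar\pi=I-\pi$ on $\mathbb C^{d+1}$. Applying $\ad_s$ to each entry and using Equation \eqref{eq:gens} gives
\begin{align}
\ad_s(Y)&=G_s^TY-YG_s^T,&\ad_1(G_2)&=\tfrac12\bar\pi(Y+Z)\pi-\tfrac12\pi(Y+Z)\bar\pi,\\
\ad_s(Z)&=ZG_s-G_sZ,&\ad_2(G_1)&=\tfrac12\pi(Y-Z)\bar\pi-\tfrac12\bar\pi(Y-Z)\pi.
\end{align}
Moreover, $\ad_s(G_s)=0$, $G_1^T=G_1$ and $G_2^T=-G_2$. Call a product of $l$ matrices from $\{G_1,G_2,Y,Z\}$, with any copies of $\pi$ and $\bar\pi$ inserted, a word of length $l$. By the Leibniz rule, $\ad_s$ maps such a word to a combination of words of length at most $l+1$, whose coefficients have total modulus at most $2l$.

Applying $r$ commutators to $G_1$ or $G_2$ therefore gives words of length at most $r+1$, with coefficients of total modulus at most $2^rr!$. When a word acts on the vacuum, each factor meets at most $r\leq\Lambda$ photons. By Equation \eqref{eq:photon}, each factor contributes at most $\sqrt{3/2}$ to the norm. Up to a phase, $y$ is $\sqrt{2\Lambda}$ times an entry of $G_1$ or $G_2$. This gives the bound
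\begin{equation}
\sqrt{2\Lambda}\;2^rr!\,(3/2)^{(r+1)/2}=\sqrt{3\Lambda}\;6^{r/2}r!.
\end{equation}

\emph{Case $r>\Lambda$.} Expand the commutator into $2^r$ products. Each factor meets at most $r$ photons. Since $d\leq\Lambda<r$, each $H_s$ contributes at most $r\sqrt{3/2}$, and $y$ contributes at most $\sqrt{3r}$. Stirling's inequality bounds the total by $6^{r/2}r^r\sqrt{3r}\leq(e\sqrt6)^rr!\leq7^rr!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:promise}]
Let $S$ be Suzuki's product formula of order $2\kappa$ for $e^{-i\tau(H_1+H_2)}$ \cite{Suzuki}. It has at most $5^\kappa$ factors $e^{-it\tau H_s}$, each with $|t|\leq1$. As a formal power series, it agrees with $e^{-i\tau H}$ through order $\tau^{2\kappa}$. Choose $\tau=e^{-\kappa}/(7\cdot5^\kappa)$.

Take $y$ and $\ket\phi$ as in Claim \ref{cl:commutators}, and expand $SyS^\dagger\ket\phi$ in $\tau$. By Equation \eqref{eq:photon}, a product of $y$ and $r$ operators $H_s$ applied to $\ket\phi$ has norm at most $c_0^{r+1}\sqrt{(r+1)!}$, where $c_0$ depends only on $\Lambda$ and $d$. The multiple series thus converges absolutely and may be regrouped into nested commutators. By the claim, the coefficient of $\tau^r$ has norm at most $3\sqrt\Lambda(7\cdot5^\kappa)^r$. The same bound holds with $e^{-i\tau H}$ in place of $S$. Therefore
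\begin{equation}
\left\|\left(SyS^\dagger-e^{-i\tau H}ye^{i\tau H}\right)\ket\phi\right\|\leq6\sqrt\Lambda\sum_{r>2\kappa}e^{-\kappa r}\leq6\sqrt\Lambda\,e^{-2\kappa^2}=:\eta.\label{eq:trotter}
\end{equation}

Our circuit prepares the vacuum, applies $S^\dagger$, loads the input and applies $S$. Loading is a unitary that takes $\ket a_C\vac$ to $\ket1_Cb_a^\dagger\vac$. The initial $S^\dagger$ is what allows us to use the Heisenberg-picture bound \eqref{eq:trotter}.

The state $\ket{\phi_a}$ has no photon and no vacancy, so $H\ket{\phi_a}=0$. Equation \eqref{eq:trotter} with $y=b_{a'}$ then gives $\|b_{a'}S^\dagger\ket{\phi_a}\|\leq\eta\|\psi_a\|$ for every $a'$. Split $S^\dagger\ket{\phi_a}$ into its vacuum part $\ket{\phi_a'}$ and the remainder $\ket{\phi_a''}$. The squared norm of the remainder is at most the mean photon number, so
\begin{equation}
\|\phi_a''\|^2\leq d\eta^2\|\psi_a\|^2,\qquad\|b_a^\dagger\phi_a''\|^2=\|\phi_a''\|^2+\|b_a\phi_a''\|^2\leq2d\eta^2\|\psi_a\|^2.
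\end{equation}
For a normalised input, $\sum_a\|\psi_a\|\leq\sqrt d$. The loaded state is thus within $\sqrt d\,\eta$ of $\sum_ab_a^\dagger\ket{\phi_a'}$, which is within $\sqrt2\,d\eta$ of $\sum_ab_a^\dagger S^\dagger\ket{\phi_a}$. Now apply $S$ and use Equation \eqref{eq:trotter} with $y=b_a^\dagger$. The final state is within $4d\eta$ of $e^{-i\tau H}\sum_ab_a^\dagger\ket{\phi_a}$.

Appendix \ref{app:grid} implements this circuit on qubits, with additional error $\Oh(\eta)$, using $5^\kappa\Ot(N+d)$ gates and depth $5^\kappa\Ot(1)$. The discretised circuit acts on the ports only through operators $U^{\otimes N}$, so it preserves $\mathcal K$ and its complement. Within $\mathcal K$, it block-encodes the operator in Equation \eqref{eq:sine} with error $\Oh(d\eta)$. The polar isometry of that operator is $-iV$. Since $x\leq\Lambda$, its singular values on the sectors of interest are at least $\frac\tau2\sqrt{x_0/\Lambda}$.

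Theorem \ref{thm:svt} now implements $V$ with $n=2^{\Oh(\kappa)}\sqrt{\Lambda/x_0}\log(1/\epsilon)$ calls and error $\epsilon/3+\Oh(n^{1/2}(d\eta)^{1/4})$. As $\eta$ decays like $e^{-2\kappa^2}$, some $\kappa=\Oh(\sqrt{\log(\Lambda/\epsilon)})$ makes the second term at most $\epsilon/3$. Rounding the rotation angles accounts for the last $\epsilon/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Alice's ports are maximally mixed, whatever the input. Hence $\mu$ is distributed as the Robinson-Schensted-Knuth shape of a uniformly random word in $\{1,\dots,d\}^N$. For this distribution, O'Donnell and Wright \cite{OW} prove that $|\mathbb E\mu_r-N/d|\leq2\sqrt N$ for every $r$. When $N\geq64d^2$, this is at most $N/4d$.

By Greene's theorem, $\mu_1+\dots+\mu_r$ is the largest total length of $r$ disjoint weakly increasing subsequences. Changing one letter therefore changes $\mu_1$, and also $\mu_d=N-\sum_{r<d}\mu_r$, by at most one. McDiarmid's inequality gives
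\begin{equation}
\Pr\left[\frac N{2d}\leq\mu_d\leq\mu_1\leq\frac{3N}{2d}\right]\geq1-2e^{-N/8d^2}.
\end{equation}
On this event, $x\geq\mu_d\geq N/2d$ and $\mu_1+d\leq2N/d$. Apply Theorem \ref{thm:promise} with $\Lambda=2N/d$, $x_0=N/2d$ and error $\epsilon/2$. Alice reports the position of the vacancy, or port $1$ if there is no unique vacancy. The part of the joint state outside the event, including Bob's ports and any reference system, has norm at most $\sqrt2e^{-N/16d^2}$. This gives the stated diamond distance.
\end{proof}

\section{Discussion}\label{sec:discussion}

For every fixed dimension, Theorem \ref{thm:main} determines the gate complexity and depth of the four optimal PBT measurements up to polylogarithmic factors. We have not optimised those factors, so we make no claim about which circuit is cheapest for small $N$. As in \cite{WHS}, our costs exclude the preparation of the resource state.

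The dependence on $d$ is less settled. Theorem \ref{thm:linear} is almost linear in the number of qubits that Alice holds, but it relies on the concentration of $\mu$. We do not know whether $N^{1+o(1)}$ gates suffice on all inputs when $d$ grows with $N$. We also do not know whether the subpolynomial overhead, which comes from the product formula, can be made polylogarithmic.

Finally, \cite{WHS} asks for an efficient implementation of multi-port-based teleportation. The Kraus operators of Equation \eqref{eq:target} answer this for the multi-port square-root measurement, because repeating them on the unused ports performs that measurement exactly (Appendix \ref{app:multi}).

\appendix

\section{Complexity Analysis for the PBT Algorithms}\label{app:complexity}

\subsection{Lower Bounds}

Fix $d$ and let $N$ be large. Suppose that a circuit reproduces the outcome probabilities to within $1/8d$ on every input, in a register of $\Oh(\log N)$ qubits. We show that the backward light cone of this register meets at least $N/2$ ports. This forces $\Omega(N)$ gates and depth $\Omega(\log N)$.

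The state $\ket{\psi_0}=\ket{1,\dots,1}\ket2_C$ is annihilated by $X$. In the three regimes based on Equation \eqref{eq:pgm}, it gives outcome $i\geq1$ with probability at most $1/N$. Let $\ket{\psi_i}$ be obtained from it by setting port $i$ to $\ket2$. Then $L\ket{\psi_i}=\ket{y_i}$, the string with a vacancy at $i$ and ones elsewhere. Direct calculation gives $LL^\dagger\ket{y_i}=(d-1)\ket{y_i}+\sum_l\ket{y_l}$. Using $V=(LL^\dagger)^{-1/2}L$, we obtain
\begin{equation}
\bra{y_i}V\ket{\psi_i}=\frac{1-1/N}{\sqrt{d-1}}+\frac1{N\sqrt{N+d-1}}.
\end{equation}
Outcome $i$ now has probability at least $1/d$. Every port therefore lies in the light cone.

For Equation \eqref{eq:ppbt}, suppose that more than $N/2$ ports lie outside the light cone. Starting from $\ket{\psi_0}$, set all of them to $\ket2$. The success probability rises from $0$ to $\langle h\rangle\geq\langle X\rangle/(N+d)\geq N/(2N+2d)$. The output distribution of the circuit is unchanged, which is a contradiction.

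\subsection{Discretising the Oscillators}\label{app:grid}

Represent each oscillator by $\nu$ qubits, which label a grid of spacing $\ell=\sqrt{2\pi/2^\nu}$ placed symmetrically about the origin. Identify each basis state with the normalised indicator function of its cell. Write $[q]$ for the centre of the cell containing $q$. We implement a factor $e^{-it\tau H_1}$ with $[q]$ in place of $q$. We implement a factor $e^{-it\tau H_2}$ in the same way, between centred discrete Fourier transforms on all the oscillators.

\emph{Accuracy.} The proof of Theorem \ref{thm:promise} needs $S^\dagger$ only on the vacuum, and $S$ only on the one-photon state $\sum_ab_a^\dagger\ket{\phi_a'}$. A factor $e^{-it\tau H_1}$ is multiplication by a unitary-valued function of $q$, whose partial derivatives have norm at most $N$. Rounding $q$ therefore changes it by at most $dN\ell$. On a unit vector $f$, this factor preserves $\|q_af\|$ and increases $\|p_af\|$ by at most $N$. The same holds for $H_2$ with $q$ and $p$ exchanged. Every intermediate state of the exact computation thus satisfies $\|q_af\|,\|p_af\|\leq\beta:=2+5^\kappa N$.

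Under our identification, the discrete Fourier transform on one oscillator is a contraction $\mathcal F'$ whose kernel on the grid is $(2\pi)^{-1/2}e^{-i[p][q]}$. On the window $|p|,|q|\leq R=\ell^{-1/3}$, this differs pointwise by $\Oh(R\ell)$ from the kernel of the continuous transform $\mathcal F$. The two operators, restricted to the window, therefore differ by $\Oh(R^2\ell)$ in norm. Both $f$ and $\mathcal Ff$ have norm at most $\beta/R$ outside the window. It follows that
\begin{equation}
\|\mathcal F'f-\mathcal Ff\|^2\leq2-2\operatorname{Re}\langle\mathcal Ff,\mathcal F'f\rangle=\Oh(\beta/R+R^2\ell)=\Oh(\beta\ell^{1/3}),
\end{equation}
and likewise for the inverse transforms. The total error is $\Oh(5^\kappa d(N\ell+\beta^{1/2}\ell^{1/6}))$. This is at most $\eta$ for some $\nu=\Oh(\kappa^2+\log(Nd))$.

\emph{Preparation and loading.} The wavefunctions with zero and one photon are even and odd respectively. Controlled on a bit giving the photon number, prepare the modulus of the wavefunction on $q>0$ by the method of \cite{GR}. A Hadamard then turns that bit into the sign of $q$. This encodes one oscillator with error $\Oh(\ell)$, using $\poly(\nu)$ gates. To load the input, decode all the oscillators, convert $a$ from binary to unary on the $d$ photon-number bits, and encode again. A final decoding turns the vacuum test into a test for zeros.

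\emph{Rotating the ports.} For given $q$, each port must be rotated in the plane spanned by $\ket\circ$ and $\ket{\hat q}=|q|^{-1}\sum_aq_a\ket a$. We conjugate a rotation of $\ket\circ$ and $\ket1$ by a unitary that fixes $\ket\circ$ and takes $\ket1$ to $\ket{\hat q}$. That unitary consists of $\lceil\log_2d\rceil$ layers of controlled one-qubit rotations. Their $\Oh(d)$ angles are computed once, from the binary tree of partial sums of the $q_a^2$ and the signs of the $q_a$. In each layer, all $N$ ports fetch their angles simultaneously by (P2), rotate, and uncompute the look-up. The table is then uncomputed. Each factor of $S$ thus takes $\Ot(N+d)$ gates and polylogarithmic depth.

\subsection{The Square-Root Kraus Operators}\label{app:sqrt}

For fixed $d$, we convert $M_i$ into $\sqrt{\Pi_i}$ by an operation controlled on $i\geq1$. First replace $\ket{1,1}_{A_iC}$ by $\ket\Omega/\sqrt d$. For Equation \eqref{eq:ppbt}, this already gives $\sqrt{\Pi_i}$.

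For Equation \eqref{eq:pgm}, we need the polar isometry of the map $X^{-1/2}\ket\Omega_{A_iC}$ from the other $N-1$ ports. Let $x_*(\alpha)$ be the least value of $x$ among the sectors $(\mu,\alpha)$ with a given $\alpha$. Label measurements and a rotation block-encode the contraction $\sqrt{x_*/X}$. The factor $\sqrt{x_*}$ is a positive number on each type $\alpha$, so it does not change the polar isometry.

Let $m_\lambda$ be the dimension of the representation $\lambda$. On type $\alpha$, for $\mu=\alpha+\mathbf e_r$, the operator $\bra\Omega P_\mu\ket\Omega=\operatorname{tr}_{A_i}P_\mu$ acts as $m_\mu/m_\alpha$ \cite{SSMH,CLM}. This ratio is at least $1/d$, because $\alpha$ occurs in the product of $\mu$ with one conjugate qudit. Choosing the $\mu$ that attains $x_*$ shows that every singular value of $\sqrt{x_*/X}\ket\Omega/\sqrt d$ is at least $1/d$. Theorem \ref{thm:svt} completes the conversion with $\Oh(d\log(1/\epsilon))$ label measurements.

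For dPBT, the two values of the flag now correspond to the kernel and the support of $X$. A constant number of further label measurements erases it.

\section{Multi-Port-Based Teleportation}\label{app:multi}

Suppose that Alice has $m<N$ inputs $C_1,\dots,C_m$, each of dimension $d$. For a tuple $\mathbf i=(i_1,\dots,i_m)$ of distinct ports, define
\begin{equation}
\mathbf L_{\mathbf i}=\bra\Omega_{A_{i_m}C_m}\cdots\bra\Omega_{A_{i_1}C_1},\qquad\mathbf X=\sum_{\mathbf i}\mathbf L_{\mathbf i}^\dagger\mathbf L_{\mathbf i}.
\end{equation}
The multi-port square-root measurement \cite{SMKH} has elements $\mathbf X^{-1/2}\mathbf L_{\mathbf i}^\dagger\mathbf L_{\mathbf i}\mathbf X^{-1/2}$.

\begin{claim}
Apply Equation \eqref{eq:target}, with $h$ the support projector of $X$, to $C_1,\dots,C_m$ in turn, each time using only the ports not yet selected and stopping on a failure. This performs the multi-port square-root measurement. Its gate count and depth are thus $m$ times those of Theorem \ref{thm:main}, up to logarithmic factors.
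\end{claim}
\begin{proof}
Let $\alpha^{(t)}$ be the type of the ports together with $C_1,\dots,C_t$, for $t=0,\dots,m$. These labels commute, so we may take an input on which they are all definite. Since $\ket\Omega$ is invariant, after the first $t-1$ contractions the unused ports and $C_t$ lie in the sector $(\alpha^{(t-1)},\alpha^{(t)})$. The operator $X$ of step $t$ therefore acts as a number $x_t$ that does not depend on the earlier outcomes.

If some $x_t$ vanishes, then every $\mathbf L_{\mathbf i}$ annihilates the input and both procedures fail. Otherwise, summing over $i_m,\dots,i_1$ in that order shows that $\mathbf X$ acts as $x_1\cdots x_m$. Apart from the reset qudits, the product of the Kraus operators is $\mathbf L_{\mathbf i}(x_1\cdots x_m)^{-1/2}=\mathbf L_{\mathbf i}\mathbf X^{-1/2}$.
\end{proof}

\end{document}
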